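\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MF}[1]{\mathfrak{#1}}
\newcommand{\Dih}{\mathfrak{D}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lI}{\mathsf{I}}
\newcommand{\lF}{\mathsf{F}}
\newcommand{\cy}[2]{[\tfrac{#1}{#2}]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HH}{H}

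\title{Maximal symplectic actions on K3 surfaces\\ and their extensions: a mass count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a computer-free proof of the theorem of Brandhorst and Hashimoto that Mukai's $11$ groups have $42$ maximal non-symplectic extensions on complex K3 surfaces. One application of Eichler's mass formula to the quotient surface replaces the classification of symplectic actions on the K3 lattice.
\end{abstract}

\section{Introduction}
By a \emph{K3 surface} we mean a simply connected compact complex surface $X$ whose canonical bundle is trivialized by a holomorphic $2$-form $\sigma_X$. Automorphisms fixing $\sigma_X$ are called \emph{symplectic}. Mukai \cite{mukai} showed that, among the finite groups with a faithful symplectic action on some K3 surface, exactly $11$ are maximal. They appear in Table \ref{tbl:lattices}.

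Any finite group $G\leq\Aut(X)$ acts on the line $\C\sigma_X$, and this gives an exact sequence
\[1\to G_s\to G\to\mu_n\to 1\]
in which $G_s$ is the symplectic part of $G$. An isomorphism of pairs $(X,G)\to(X',G')$ is an isomorphism of surfaces which conjugates $G$ to $G'$. We give a new proof of the following result.

\begin{thm}[Brandhorst--Hashimoto \cite{BH}]\label{thm:main}
Consider the pairs $(X,G)$ in which $X$ is a K3 surface, $G$ is a maximal finite subgroup of $\Aut(X)$, and $G_s\neq G$ is isomorphic to one of Mukai's $11$ groups. They form exactly $42$ isomorphism classes, which are listed in Section \ref{sec:classification}.
\end{thm}

The proof in \cite{BH} rests on two theorems of Hashimoto \cite{hashimoto}. The first says that the $11$ groups have $14$ symplectic actions on the K3 lattice, each determined by its invariant lattice. It comes from a computer enumeration of subgroups of the isometry groups of the $23$ Niemeier lattices. The second says that the isometry group of each coinvariant lattice, a definite lattice of rank $19$ without roots, surjects onto that of its discriminant form. The later and much more general classification of Brandhorst and Hofmann \cite{BHo} is also carried out by machine.

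We use neither theorem. On the resolution of $X/G_s$ the place of the coinvariant lattice is taken by a root lattice, whose symmetries are visible in its Dynkin diagram. These symmetries, when they extend to the K3 lattice, lift to $X$ by covering space theory. The orthogonal complement of the root lattice has rank $3$, so Eichler's mass formula bounds the weighted number of its embeddings. The $14$ actions constructed from the Golay code already attain the bound. This one equality shows that there is no further action, and also that every rotation of an invariant lattice comes from an automorphism. Apart from Mukai's groups, the only classification input on K3 surfaces is Xiao's list \cite{xiao} of the singularities of their $11$ quotients.

Working backwards from the quotient is Nikulin's method for abelian groups \cite{nikulin:auto}. It was extended by Xiao and by Whitcher \cite{whitcher}, whose paper is the closest to ours: she reduces symplectic actions to embeddings of root lattices and examines the ternary complements for $L_2(7)$, $\MF{A}_6$ and $M_{20}$ by computer. The construction of examples follows Mukai's appendix to \cite{kondo:niemeier}. Certifying a list by its mass is a classical device \cite[Chap.~16]{CS}. The last step, which matches extensions with rotation axes of the invariant lattice, is the idea of \cite{BH}. For special cases of Theorem \ref{thm:main} see \cite{kondo:maximal,OZ,KOZ,frantzen,BS}.

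\begin{rem}
We prove existence and uniqueness of all $42$ pairs, and we determine $n$, the invariant lattice, the polarization and the transcendental lattice. Together with $G_s$ these data identify each pair in the list of \cite{BH}. We do not recompute the GAP identifiers and projective equations which accompany that list.
\end{rem}

\section{Lattices}
For an even lattice $L$ we write $L_p=L\otimes\Z_p$ and $A_L=L^\vee/L$. The discriminant form is $q_L\colon A_L\to\Q/2\Z$, and $O_0(L)$ is the kernel of $O(L)\to O(q_L)$. Let $\ell_p(L)$ be the minimal number of generators of the $p$-part of $A_L$. It is the corank of a Gram matrix modulo $p$. We need three facts from \cite[\S\S1.5, 1.6, 1.9]{nikulin:forms}.
\begin{enumerate}
\itemsep0pt
\item[(N1)] The even unimodular overlattices of $L\oplus L'$ in which both summands are primitive correspond to the isomorphisms $q_L\to -q_{L'}$. A pair of isometries extends if and only if it is compatible with these isomorphisms.
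\item[(N2)] The signature and $q_L$ determine the genus of $L$.
\item[(N3)] For every prime $p$ the map $O(L_p)\to O(q_{L_p})$ is onto.
\end{enumerate}

Let $e_1,e_2,e_3$ be orthogonal vectors of squares $a,b,c$, and let $\lP(a,b,c)$ be the lattice they span. As in crystallography, we obtain $\lC(a,b,c)$ by adjoining $(e_1+e_2)/2$, we obtain $\lI(a,b,c)$ by adjoining $(e_1+e_2+e_3)/2$, and $\lF(a,b,c)$ by adjoining all $(e_i+e_j)/2$. Table \ref{tbl:lattices} defines $14$ lattices $H$. They are those of \cite{hashimoto,BH}, written in an orthogonal frame. The rows carry Xiao's numbers, and the last column will be explained in Lemma \ref{lem:existence}.

\begin{table}[ht]
\caption{Mukai's groups and $14$ ternary lattices}\label{tbl:lattices}
\[
\begin{array}{c|c|l|c|c|l}\hline
\text{No.}&\Gamma&H&k&\sum 1/4k&\text{orbits on $24$ points}\\\hline
54&T_{48}&\lC(16,48,2)&6&1/24&1,3,8\mid 4,8\\
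62&N_{72}&\lI(6,6,36)&4&1/16&1,2,9\mid 6,6\\
63&M_9&\lC(12,36,2)&6&1/24&1,1,1,9\mid 12\\
70&\MF{S}_5&\lC(6,10,20),\ \lF(4,20,60)&2,\ 2&1/4&1,2,5\mid 1,15\\
74&L_2(7)&\lC(2,14,28),\ \lI(14,14,4)&2,\ 4&3/16&1,7\mid 1,1,14\\
76&H_{192}&\lP(4,8,12)&2&1/8&1,2,2,3\mid 16\\
77&T_{192}&\lC(8,24,4)&6&1/24&1,1,6\mid 8\mid 8\\
78&\MF{A}_{4,4}&\lI(12,12,8)&4&1/16&1,1,3,3\mid 16\\
79&\MF{A}_6&\lC(2,30,12),\ \lI(6,6,20)&2,\ 4&3/16&1,1,6\mid 1,15\\
80&F_{384}&\lP(8,8,4)&4&1/16&1,1,2,4\mid 16\\
81&M_{20}&\lI(4,4,40)&4&1/16&1,1,1,5\mid 16\\\hline
\end{array}
\]
\end{table}

\begin{lem}\label{lem:rotations}
For $H$ and $k$ as in Table \ref{tbl:lattices}, $\SO(H)$ is the dihedral group $\Dih_k$ of order $2k$, so that $\#O(H)=4k$. Its rotation axes form three orbits. These are represented by $e_1,e_2,e_3$ if $k=2,6$, and by $e_1,e_1+e_2,e_3$ if $k=4$. Lattices in the same row are not isometric.
\end{lem}
\begin{proof}
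The sign changes of the $e_i$ preserve $H$. If $k=4$, so does the exchange of $e_1$ and $e_2$. If $k=6$, then $H=\lC(a,3a,c)$ is the sum of a hexagonal lattice and $\Z e_3$. Hence $\SO(H)$ contains a group $\Dih_k$ with the stated axes. In every case the three stated vectors are primitive and have different squares. So the three classes of involutions of $\Dih_k$ remain distinct in $\SO(H)$.

A finite subgroup of $\SL_3(\Z)$ containing $\Dih_2$ is $\Dih_2$, $\Dih_4$, $\Dih_6$, $\MF{A}_4$ or $\MF{S}_4$. The last two have fewer than three classes of involutions, and every $\Dih_2$ in $\Dih_4$ contains two conjugate involutions. It remains to exclude $\SO(H)=\Dih_6$ when $k=2$. A rotation $g$ of order $6$ would have some $e_i$ as its axis, and $g^2-g+1$ would be the orthogonal projection to this axis. Thus $H$ would be the sum of $\Z e_i$ and a hexagonal lattice, that is, of the form $\lC(a,3a,c)$ after reordering the frame. No lattice with $k=2$ has this form.

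Finally, the squares of the three vectors distinguish the lattices in a row.
\end{proof}

Next we recall Eichler's mass formula, in the form valid for all orders \cite{koerner}, \cite[\S\S24.3, 26.1]{voight}. Let $\OO$ be an order of reduced discriminant $D$ in a definite quaternion algebra over $\Q$. Then
\begin{equation}\label{eq:eichler}
\sum_{[I]}\frac1{[\OO_I^\times:\{\pm1\}]}=\frac D{12}\prod_{p\mid D}\frac{1-p^{-2}}{1-\varepsilon_p/p}.
\end{equation}
Here $[I]$ runs through the classes of locally principal right ideals, and $\OO_I$ is the left order of $I$. The Eichler symbol $\varepsilon_p$ is $0$ if $p$ divides the discriminant $\operatorname{trd}(u)^2-4\operatorname{nrd}(u)$ of every $u\in\OO$. Otherwise it is the Kronecker symbol at $p$ of any such discriminant prime to $p$.

\begin{lem}\label{lem:mass}
Let $K$ be an even positive definite lattice of rank $3$ and determinant $d$, with $\ell_2(K)=3$. Put $Q(x)=\langle x,x\rangle/2$. Let $m(K)=\sum 1/\#O_0(K')$, where the sum runs over the isomorphism classes of pairs $(K',\gamma)$ of an even positive definite ternary lattice $K'$ and an isomorphism $\gamma\colon q_{K'}\to q_K$. Then
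\[
m(K)\leq\frac d{48}\prod_{p\mid d}c_p,\qquad
c_p=\begin{cases}
1+\frac1p\bigl(\frac{-\det W}{p}\bigr)&\text{if }\ell_p(K)=1,\\
1-p^{-2}&\text{if }\ell_p(K)\geq2\text{ and }Q\not\equiv0\bmod p,\\
2(1-p^{-2})&\text{if }Q\equiv0\bmod p.
\end{cases}
\]
In the first case $W$ denotes a unimodular summand of $K_p$ of rank $2$.
\end{lem}
\begin{proof}
Let $V=K\otimes\Q$, let $\A$ be the ring of finite adeles, and put $U=\prod_pO_0(K_p)$. By (N2), (N3) and the Hasse--Minkowski theorem, the classes of pairs $(K',\gamma)$ correspond to the double cosets $O(V)gU$ in $O(V_\A)$. Here $K'=gK$ and $O_0(K')=O(V)\cap gUg^{-1}$. Therefore
\[m(K)=\vol\bigl(O(V)\backslash O(V_\A)\bigr)/\vol(U).\]
As the rank is odd, $O(V_\A)=\SO(V_\A)\times\prod_p\{\pm1\}$. We give the second factor volume $1$. Then the numerator is $\frac12\vol(\SO(V)\backslash\SO(V_\A))$.

The even Clifford algebra $\OO$ of $(K,Q)$ is an order of reduced discriminant $d/2$ in a definite quaternion algebra $B$, and conjugation identifies $B^\times/\Q^\times$ with $\SO(V)$, and likewise locally \cite[Chaps.~5, 22]{voight}. Since $\OO/\Z\cong\bigwedge^2K$ and $K$ has rank $3$, every element of $\OO$ has the form $u=t+vw$ with $t\in\Z$ and $v,w\in K$. The same holds over $\Z_p$. For $u\in\OO_p^\times$ and $x\in K_p^\vee$ we get
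\[uxu^{-1}-x=\bigl(\langle w,x\rangle v-\langle v,x\rangle w\bigr)u^{-1}.\]
This vector lies in the Clifford algebra of $K_p$, hence in $K_p$. So $U$ contains the image $U'$ of $\prod_p\OO_p^\times$. Moreover, if $Q(v)$ is prime to $p$, the reflection in $v$ lies in $O_0(K_p)$. Thus $\vol(U)\geq2^{-s}\vol(U')$, where $s$ is the number of primes with $Q\equiv0\bmod p$. Now $\vol(\SO(V)\backslash\SO(V_\A))/\vol(U')$ is the left side of \eqref{eq:eichler}, and $d$ and $d/2$ have the same prime divisors. We obtain
\[m(K)\leq2^{s}\,\frac d{48}\prod_{p\mid d}\frac{1-p^{-2}}{1-\varepsilon_p/p}.\]
The discriminant of $t+vw$ is $\langle v,w\rangle^2-\langle v,v\rangle\langle w,w\rangle$. Hence $\varepsilon_p=0$ if $\ell_p(K)\geq2$, and $\varepsilon_p=\bigl(\frac{-\det W}p\bigr)$ if $\ell_p(K)=1$.
\end{proof}

\section{K3 surfaces and the Torelli type theorem}
We collect the general results on K3 surfaces that we use; see \cite{huybrechts}. The surfaces need not be projective. The lattice $\HH^2(X,\Z)$ is even and unimodular of signature $(3,19)$, and we call any such lattice a \emph{K3 lattice}. The line $\C\sigma_X$ is the \emph{period} of $X$. A \emph{Hodge isometry} is an isometry which takes period to period.
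\begin{enumerate}
\itemsep0pt
\item[(T1)] A Hodge isometry $\HH^2(X,\Z)\to\HH^2(X',\Z)$ which takes some K\"ahler class to a K\"ahler class is induced by a unique isomorphism $X'\to X$.
\item[(T2)] A class in the positive cone of $\HH^{1,1}(X,\R)$ is K\"ahler if and only if it is positive on all smooth rational curves. The hyperplanes orthogonal to these curves are locally finite in the positive cone.
\item[(T3)] Let $\Gamma$ be a finite group of isometries of a K3 lattice $\Lambda$. If $(\Lambda^\Gamma)^\perp$ is negative definite and has no vector of square $-2$, then $\Gamma$ is induced by a symplectic action on a K3 surface \cite[\S4]{nikulin:auto}.
\item[(T4)] A K\"ahler class $\kappa$ contains a unique Ricci-flat K\"ahler metric. The parallel complex structures of this metric form the \emph{twistor family}, a holomorphic family of K3 surfaces over $\mathbb{P}^1$. Its periods are all the isotropic lines in $\C\sigma_X+\C\bar\sigma_X+\C\kappa$.
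\item[(T5)] If the sum of $w>0$ disjoint smooth rational curves is divisible by $2$ in $\HH^2(X,\Z)$, then $w=8$ or $w=16$ \cite{nikulin:kummer}.
\end{enumerate}

\section{Symplectic automorphisms}
In this section we prove a Torelli theorem for the invariant lattice.

\begin{definition}
A \emph{Mukai pair} $(X,\Gamma)$ is a K3 surface $X$ with a group $\Gamma$ of symplectic automorphisms isomorphic to one of Mukai's $11$ groups. Its \emph{invariant lattice} is $H=\HH^2(X,\Z)^\Gamma$.
\end{definition}

Only finitely many points of $X$ have a non-trivial stabilizer in $\Gamma$. The quotient $X/\Gamma$ has ADE singularities, and its minimal resolution $Y$ is a K3 surface \cite{nikulin:auto}. Let $\Delta\subset L=\HH^2(Y,\Z)$ be the set of exceptional curves, and put
\[R=\Z\Delta,\qquad M=R_\Q\cap L,\qquad K=R^\perp.\]
Pull-back identifies $\HH^2(X/\Gamma,\Q)$ with both $K_\Q$ and $H_\Q$. The resulting identification $K_\Q=H_\Q$ respects the periods and multiplies the form by $\#\Gamma$.

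\begin{thm}[{Xiao \cite[Lemma 2, Table 2]{xiao}}]\label{thm:xiao}
For a Mukai pair, the Dynkin diagram $\Delta$ has $19$ vertices and $M/R\cong\operatorname{Hom}(\Gamma,\C^\times)\cong(\Z/2)^r$. The type of $\Delta$ and the number $r$ are as in Table \ref{tbl:mass}.
\end{thm}

In particular $H$ has rank $3$. The space $H_\R$ is spanned by $\operatorname{Re}\sigma_X$, $\operatorname{Im}\sigma_X$ and a $\Gamma$-invariant K\"ahler class $\kappa$. So $H$ is positive definite and $H^\perp$ is negative definite. The automorphisms acting trivially on $H$ therefore form a finite symplectic group, and maximality gives
\begin{equation}\label{eq:kernel}
\Gamma=\{f\in\Aut(X)\mid f^*|_H=\mathrm{id}\}.
\end{equation}

Let $(X',\Gamma')$ be a second Mukai pair with $\Gamma'\cong\Gamma$. An isometry $\phi\colon(L,\Delta)\to(L',\Delta')$, that is, an isometry $L\to L'$ with $\phi(\Delta)=\Delta'$, restricts to an isometry $\phi_H\colon H_\Q\to H'_\Q$.

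\begin{lem}\label{lem:lift}
Let $\phi\colon(L,\Delta)\to(L',\Delta')$ be an isometry. Then
\begin{enumerate}
\itemsep0pt
\item[(1)] if $\phi$ is a Hodge isometry, one of $\pm\phi_H$ is induced by an isomorphism $(X',\Gamma')\to(X,\Gamma)$;
\item[(2)] in any case $\phi_H(H)=H'$;
\item[(3)] the resulting homomorphism $O(L,\Delta)\to O(H)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\omega$ be a K\"ahler class of $Y$ and $h$ its orthogonal projection to $K_\R$. The inverse of a Cartan matrix has non-negative entries, so $h-\omega$ is a non-negative combination of $\Delta$. Hence $h$ lies in the positive cone and is positive on every irreducible curve outside $\Delta$. By (T2), if a real $(1,1)$-class $y$ is positive on $\Delta$, then $h+\epsilon y$ is K\"ahler for small $\epsilon>0$. Define $h'$ on $Y'$ in the same way.

As $K'_\R\cap\HH^{1,1}$ is a line, $\phi(h)=th'$ with $t\neq0$. The longest element $w_0$ of the Weyl group of $\Delta$ is trivial on $K$ and sends $\Delta$ to $-\Delta$. Replacing $\phi$ by $-\phi w_0$ if necessary, which changes the sign of $\phi_H$, we may assume $t>0$. Then $h+\epsilon\omega$ and its image $th'+\epsilon\phi(\omega)$ are both K\"ahler. By (T1), $\phi$ is induced by an isomorphism $Y'\to Y$. This respects the exceptional curves and descends to $X'/\Gamma'\to X/\Gamma$.

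The complement of a finite set in $X$ is simply connected. So the free locus of $\Gamma$ is the universal cover of the smooth locus of $X/\Gamma$, with deck group $\Gamma$. Our isomorphism thus lifts to the free loci and conjugates $\Gamma'$ to $\Gamma$. The quotient maps are finite, so the lift and its inverse extend over the missing points by Riemann's extension theorem.

(2) The Ricci-flat metric in the class $\kappa$ and its parallel complex structures are $\Gamma$-invariant. Hence $\Gamma$ acts on the twistor family, symplectically on each fibre. Near any point the action of the stabilizer can be linearized relative to the base. So the quotient family is locally the product of a disc and a smooth or ADE surface germ, and the minimal resolutions of its fibres form a smooth family. Parallel transport in these families preserves $L$, $\Delta$, $H$ and the identification $K_\Q=H_\Q$. By (T4) we may therefore replace $X$ by the fibre with period $\phi_H^{-1}(\C\sigma_{X'})$. Now (1) applies.

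(3) If $\phi_H=\mathrm{id}$, then $\phi$ is a Hodge isometry fixing $h$. By the proof of (1) it comes from an automorphism of $Y$, which lifts to some $f\in\Aut(X)$ acting trivially on $H$. By \eqref{eq:kernel} we have $f\in\Gamma$, so $\phi=\mathrm{id}$.
\end{proof}

The next lemma supplies examples. It is Mukai's construction \cite[Appendix]{kondo:niemeier}, and it involves no claim of uniqueness.

\begin{lem}\label{lem:existence}
Each lattice $H$ in Table \ref{tbl:lattices} is the invariant lattice of a Mukai pair with the group in its row.
\end{lem}
\begin{proof}
We use the following standard copies of Mukai's groups in $M_{24}$ (see \cite{mukai} and \cite[Chap.~10]{CS}). The stabilizer of an octad is $2^4\rtimes\MF{A}_8$, with $\MF{A}_8\cong\GL_4(\mathbb{F}_2)$ acting linearly on the other $16$ points. The even permutations preserving each part of the tabulated partition of the octad give Nos.\ 70 and 79 and, together with $2^4$, Nos.\ 76, 78, 80 and 81. The group $L_2(7)$ is the stabilizer in $\MF{A}_7$ of a non-zero vector. The group $T_{192}$ is the stabilizer of each of three disjoint octads and of each of two points in the first. Finally $M_9$, $N_{72}<M_9.2$ and $T_{48}=M_8.\MF{S}_3$ lie in $M_{11}$.

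Table \ref{tbl:lattices} gives the orbit lengths $a_1,\dots,a_5$, with bars separating words of the Golay code. In No.\ 54 the orbits $1,3,4$, and in No.\ 62 the orbits $2,6$, form a further word. These words generate the code $\mathcal C$ of all invariant words, because any larger code would contain a weight other than $0,8,12,16,24$.

Let $N$ be the positive definite Niemeier lattice with root system $24A_1$, and let $f_j$ be the sum of the simple roots in the $j$th orbit. The $f_j$ are orthogonal of squares $2a_j$, and
\[J:=N^\Gamma=\bigl\{\tfrac12\textstyle\sum x_jf_j\bigm| x\in\Z^5,\ x\bmod2\in\mathcal C\bigr\}.\]
We claim that $q_J\cong-q_H$. In each row $\det J=32\prod a_j/(\#\mathcal C)^2=\det H$. At an odd prime, $J$ and $H$ are diagonal with entries $2a_1,\dots,2a_5$ and $a,b,c$, and the claim is read off from the table.

At the prime $2$, write $\cy tn$ for the cyclic form of order $n$ with a generator of square $t/n$. In Nos.\ 62, 70, 74 and 79 both $2$-parts have order $4$. They are cyclic, since $\ell_2$ has the parity of the rank. The form $\cy t4$ has signature $t$ modulo $8$, and $J\oplus H$ has signature $8$, so they are opposite by Milgram's formula. For the other rows let $u_n$ and $v_n$ be the discriminant forms of the $2$-adic lattices $n\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $n\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Each is isomorphic to its negative. Jordan decomposition gives the following $2$-parts.
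\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}\hline
\text{No.}&q_J&q_H&\text{new basis}\\\hline
54&v_8+\cy{-1}2&v_8+\cy12&\\
63&v_2+\cy{-1}2&v_2+\cy12&\\
76&\cy34+\cy74+\cy18&\cy14+\cy34+\cy18&y,\ x+2z,\ 3x+3z\\
77&\cy54+\cy14+\cy14&\cy14+v_4&x+y+z,\ x-y,\ y-z\\
78&u_2+\cy18&u_2+\cy{-1}8&\\
80&\cy34+\cy58+\cy18&\cy14+\cy18+\cy18&x-2y+2z,\ 3x+3z,\ x+y+2z\\
81&v_2+\cy18&v_2+\cy{-1}8&\\\hline
\end{array}
\]
In four rows the forms are visibly opposite. In the other three they become so in the new basis, where $x,y,z$ are the displayed generators of $q_J$. This proves the claim.

Let $S=J^\perp(-1)$. It has no vector of square $-2$, since no root of $N$ is orthogonal to $\sum f_j$. By (N1) we have $q_S\cong q_J\cong-q_H$, and $\Gamma$ acts trivially on $A_S$. Hence $H\oplus S$ glues to a K3 lattice on which $\Gamma$ acts with invariant lattice $H$. Apply (T3).
\end{proof}

We turn to the upper bound. Fix one of the $11$ groups, and let $\mathcal E$ be the set of isometry classes of the pairs $(L,\Delta)$ which come from Mukai pairs with this group.

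\begin{table}[ht]
\caption{The quotient singularities and the mass}\label{tbl:mass}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c|c|cccc|c}\hline
\text{No.}&\Delta&r&d&\alpha&\nu&c_2&c_3&c_5&c_7&\frac{\nu d}{48\alpha}\prod c_p\\\hline
54&E_6+A_7+A_2+4A_1&1&288&192&1&\frac32&\frac89&&&1/24\\
62&2A_5+2A_3+3A_1&2&288&384&6&\frac34&\frac89&&&1/16\\
63&2D_4+3A_3+A_2&2&192&6912&36&\frac32&\frac43&&&1/24\\
70&A_5+A_4+2A_3+A_2+2A_1&1&1440&128&2&\frac34&\frac89&\frac45&&1/4\\
74&A_6+2A_3+3A_2+A_1&0&6048&768&1&\frac34&\frac{16}9&&\frac67&3/16\\
76&D_4+A_5+2A_3+A_2+2A_1&2&288&384&12&\frac34&\frac89&&&1/8\\
77&E_6+3A_3+A_2+2A_1&1&576&384&1&\frac32&\frac89&&&1/24\\
78&2D_5+A_3+2A_2+2A_1&1&576&256&1&\frac32&\frac89&&&1/16\\
79&2A_4+2A_3+2A_2+A_1&0&7200&512&1&\frac34&\frac89&\frac{24}{25}&&3/16\\
80&D_6+2A_3+3A_2+A_1&1&864&768&2&\frac34&\frac{16}9&&&1/16\\
81&D_4+2A_4+3A_2+A_1&0&5400&2304&1&\frac34&\frac{16}9&\frac{24}{25}&&1/16\\\hline
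\end{array}
\]
Only the columns $\Delta$ and $r$ are taken from \cite{xiao}. We put $d=|\det R|/4^r$, and $\alpha$ is the number of automorphisms of the diagram $\Delta$. The columns $\nu$ and $c_p$ are derived in Lemma \ref{lem:count}.
\end{table}

\begin{lem}\label{lem:count}
The sum $\sum_{\mathcal E}1/\#O(L,\Delta)$ is at most the number in the last column of Table \ref{tbl:mass}.
\end{lem}
\begin{proof}
An element of order $2$ in $A_R$ is represented by half the sum of $w$ disjoint curves of $\Delta$. We call $w$ its \emph{weight}; its square is $-w/2$. A component $A_{2j-1}$ has one such element, of weight $j$. For $D_4$ the weights are $2,2,2$, for $D_5$ the weight is $2$, and for $D_6$ the weights are $2,3,3$. The components $A_{2j}$ and $E_6$ have none. No diagram in the table allows weight $16$. So by (T5) all non-zero elements of $M/R$ have weight $8$. Call a subgroup $(\Z/2)^r$ of $A_R$ with this property a \emph{code}, and let $\nu$ be the number of codes.

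There are $\alpha$ ways to identify $\Delta$ with a fixed copy of the diagram. By (N1), a pair $(L,\Delta)$ with such an identification is determined by its code, the lattice $K$ and an isomorphism $q_K\to-q_M$. Its automorphism group is $O_0(K)$. Each code which occurs therefore contributes at most $m(K)/\alpha$ to our sum. We have $\det K=d$, and $\ell_2(K)=\ell_2(M)\geq\ell_2(R)-2r=3$ in every row. So Lemma \ref{lem:mass} applies, and it remains to find $\nu$ and to bound the $c_p$.

\emph{The codes.} For $r=1$ we count elements of weight $8$. There is one in Nos.\ 54, 77 and 78. There are two in No.\ 70, where one $A_1$ is omitted, and two in No.\ 80, where an element of weight $3$ in $D_6$ is chosen.

For $r=2$ the three non-zero words have total weight $24$. A component of type $A$ which is used occurs in exactly two words. So these components fall into three blocks, according to the word which misses them. A component $D_4$ contributes at most $6$ to the total, with equality when the code maps bijectively to its discriminant group. In No.\ 62 one $A_1$ is unused and the blocks have weights $\{3,1\},\{3,1\},\{2,2\}$, so $\nu=6$. In Nos.\ 63 and 76 the total $24$ is the largest possible. Thus each $D_4$ requires one of $6$ bijections, and the blocks are $\{2\},\{2\},\{2\}$ and $\{3\},\{2,1\},\{2,1\}$ respectively. This gives $\nu=6^2$ and $\nu=2\cdot6$.

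\emph{Odd primes.} Here the $p$-parts of $q_K$ and $-q_R$ agree, and $Q\equiv0\bmod p$ means $\ell_p(R)=3$. This determines $c_p$ unless $\ell_p(R)=1$. That happens for $p=3,5,7$ in Nos.\ 63, 70, 74 respectively, each time because of a component $A_{p-1}$. Then $K_p\cong W\oplus(-p)$, so $-\det W$ equals $d/p=64,288,864$ up to squares of units. The Legendre symbols are $1,-1,-1$.

\emph{The prime $2$.} We always have $c_2\leq3/2$. Suppose that an element of $A_R$ of order $2$ and odd weight is orthogonal to the code. It yields a class $x/2\in A_K$, $x\in K$, of non-integral square. Then $Q(x)$ is odd and $c_2=3/4$. In Nos.\ 62, 70, 74, 79 and 81 an unused $A_1$ provides such an element. In No.\ 76 take the element of weight $5$ on $A_5+2A_1$, and in No.\ 80 the other element of weight $3$ in $D_6$.
\end{proof}

The last column of Table \ref{tbl:mass} coincides with the column $\sum1/4k$ of Table \ref{tbl:lattices}. This gives the key result.

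\begin{prop}\label{prop:torelli}
Let $(X,\Gamma)$ and $(X',\Gamma')$ be Mukai pairs with $\Gamma\cong\Gamma'$. Then
\begin{enumerate}
\itemsep0pt
\item[(1)] $H$ is isometric to a lattice in the row of $\Gamma$ in Table \ref{tbl:lattices};
\item[(2)] for every Hodge isometry $\psi\colon H\to H'$, one of $\pm\psi$ is induced by an isomorphism of pairs.
\end{enumerate}
\end{prop}
\begin{proof}
Let $H_i$ be the one or two lattices in the row. Realize them by Lemma \ref{lem:existence}, and let $(L_i,\Delta_i)$ be the resulting elements of $\mathcal E$. These are distinct by Lemmas \ref{lem:rotations} and \ref{lem:lift}(2). Lemmas \ref{lem:lift}(3), \ref{lem:count} and \ref{lem:rotations} now give
\[
\sum_i\frac1{\#O(H_i)}\ \leq\ \sum_i\frac1{\#O(L_i,\Delta_i)}\ \leq\ \sum_{\mathcal E}\frac1{\#O(L,\Delta)}\ \leq\ \sum_i\frac1{\#O(H_i)}.
\]
So equality holds throughout. Hence the $(L_i,\Delta_i)$ exhaust $\mathcal E$, which proves (1) by Lemma \ref{lem:lift}(2). Moreover $O(L,\Delta)\to O(H)$ is always bijective.

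In (2) the two pairs belong to the same index $i$, so there is an isometry $\phi\colon(L,\Delta)\to(L',\Delta')$. After composing it with an element of $O(L,\Delta)$ we have $\phi_H=\psi$. Then $\phi$ is a Hodge isometry, and Lemma \ref{lem:lift}(1) applies.
\end{proof}

\section{Non-symplectic extensions}
The extensions can now be read off from the rotations of $H$.

\begin{prop}\label{prop:normalizer}
Let $(X,\Gamma)$ be a Mukai pair with invariant K\"ahler class $\kappa$, and let $G$ be the normalizer of $\Gamma$ in $\Aut(X)$. Then $G$ is the unique maximal finite subgroup of $\Aut(X)$ containing $\Gamma$. We have $G_s=\Gamma$, and $G/\Gamma$ is the stabilizer of $\kappa$ in $\SO(H)$.
\end{prop}
\begin{proof}
The group $G$ preserves the definite lattices $H$ and $H^\perp$, so it is finite by (T1). By maximality, any finite group containing $\Gamma$ has symplectic part $\Gamma$, and hence lies in $G$.

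The invariant K\"ahler classes form the ray through $\kappa$. So $G$ fixes $\kappa$, and it multiplies $\sigma_X$ by roots of unity. It thus acts on $H_\R$ by rotations about $\kappa$, with kernel $\Gamma$ by \eqref{eq:kernel}. Conversely, a rotation $\psi\in\SO(H)$ about $\kappa$ is a Hodge isometry. By Proposition \ref{prop:torelli} one of $\pm\psi$ comes from $G$, and it is $\psi$ because $G$ fixes $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:normalizer}, passing from $(X,G)$ to $(X,G_s)$ identifies the isomorphism classes in the theorem with those of the Mukai pairs for which $\R\kappa$ is a rotation axis of $H$. By Proposition \ref{prop:torelli}(1), such a pair determines one of the $14$ lattices together with an $O(H)$-orbit of axes. Since $O(H)=\{\pm1\}\times\SO(H)$, each lattice has three such orbits by Lemma \ref{lem:rotations}.

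Every axis occurs. Indeed, take the pair from Lemma \ref{lem:existence} and move it in its twistor family until the period is orthogonal to the axis.

Suppose that two pairs determine the same lattice and the same orbit. Identify their invariant lattices so that they have the same axis $\R l$. Each period is one of the two isotropic lines in $l^\perp\otimes\C$. As $k$ is even, $\Dih_k$ contains a half-turn about an axis perpendicular to $l$. It acts on the plane $l^\perp$ as a reflection, so it exchanges the two lines. The invariant lattices are therefore Hodge isometric, and the pairs are isomorphic by Proposition \ref{prop:torelli}(2).

Hence there are exactly $3\cdot14=42$ classes.
\end{proof}

\section{The classification}\label{sec:classification}
Let $l$ be the primitive vector of $H$ on the ray through $\kappa$. It is ample and generates $\HH^2(X,\Z)^G$. The group $\Aut(X,l)$ is finite, so it equals $G$. The orthogonal complement of $l$ in $H$ is primitive of rank $2$ and its complex span contains $\sigma_X$. It is therefore the transcendental lattice $T_X$.

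We let $l$ run through the three vectors of Lemma \ref{lem:rotations}. The order $n$ of $G/G_s$ is $k$ for $l=e_3$ and $2$ otherwise. Each entry below gives the letter of the case in \cite[Section 6]{BH}, followed by $n$, $l^2$ and $T_X$. We abbreviate $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ to $[x,y,z]$. The index of $T_X\oplus\Z l$ in $H$ is $1$ in the starred cases and $2$ in the others.

{\small
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|l|l}\hline
\text{No.}&G_s&H&\multicolumn{3}{c}{\text{case: }n,\ l^2,\ T_X}\\\hline
54&T_{48}&\lC(16,48,2)&\text{a: }6,2,[16,8,16]^*&\text{b: }2,16,[2,0,48]&\text{c: }2,48,[2,0,16]\\
62&N_{72}&\lI(6,6,36)&\text{a: }2,6,[6,0,36]&\text{b: }2,12,[12,6,12]&\text{c: }4,36,[6,0,6]\\
63&M_9&\lC(12,36,2)&\text{a: }6,2,[12,6,12]^*&\text{b: }2,12,[2,0,36]&\text{c: }2,36,[2,0,12]\\
70&\MF{S}_5&\lC(6,10,20)&\text{a: }2,6,[10,0,20]&\text{b: }2,10,[6,0,20]&\text{c: }2,20,[4,1,4]^*\\
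&&\lF(4,20,60)&\text{d: }2,4,[20,10,20]&\text{e: }2,20,[4,2,16]&\text{f: }2,60,[4,2,6]\\
74&L_2(7)&\lC(2,14,28)&\text{a: }2,2,[14,0,28]&\text{b: }2,14,[2,0,28]&\text{c: }2,28,[2,1,4]^*\\
&&\lI(14,14,4)&\text{d: }4,4,[14,0,14]&\text{e: }2,14,[4,0,14]&\text{f: }2,28,[4,2,8]\\
76&H_{192}&\lP(4,8,12)&\text{a: }2,4,[8,0,12]^*&\text{b: }2,8,[4,0,12]^*&\text{c: }2,12,[4,0,8]^*\\
77&T_{192}&\lC(8,24,4)&\text{a: }6,4,[8,4,8]^*&\text{b: }2,8,[4,0,24]&\text{c: }2,24,[4,0,8]\\
78&\MF{A}_{4,4}&\lI(12,12,8)&\text{a: }4,8,[12,0,12]&\text{b: }2,12,[8,0,12]&\text{c: }2,24,[8,4,8]\\
79&\MF{A}_6&\lC(2,30,12)&\text{a: }2,2,[12,0,30]&\text{b: }2,12,[2,1,8]^*&\text{c: }2,30,[2,0,12]\\
&&\lI(6,6,20)&\text{d: }2,6,[6,0,20]&\text{e: }2,12,[8,2,8]&\text{f: }4,20,[6,0,6]\\
80&F_{384}&\lP(8,8,4)&\text{a: }4,4,[8,0,8]^*&\text{b: }2,8,[4,0,8]^*&\text{c: }2,16,[4,0,16]\\
81&M_{20}&\lI(4,4,40)&\text{a: }2,4,[4,0,40]&\text{b: }2,8,[8,4,12]&\text{c: }4,40,[4,0,4]\\\hline
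\end{array}
\]
}

The $42$ triples $(G_s,l^2,T_X)$ are distinct. Each of them therefore determines its pair $(X,G)$ up to isomorphism.

\end{document}
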